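# The q-Schur duality without a regular orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Wang proved a $q$-Schur duality over $\mathbb Z[q^{\pm1}]$ for every finite $W$-invariant set of weights containing a regular orbit, and suspected that this hypothesis is unnecessary. We show that it can always be dropped exactly in types $A_1,A_2,B_2,G_2,B_3,C_3$, and we identify the obstruction in all types. For the tensor spaces of types $B$, $C$, $D$ we prove the duality in all ranks and dimensions, over every commutative ring and for all invertible parameters.

## 1. Known results and new results

Let $T$ be a right module over a Hecke algebra $\mathcal H$, with action map $\Psi$, and put $S=\operatorname{End}_{\mathcal H}(T)$. We say that *duality holds* if
$$\operatorname{End}_S(T)=\Psi(\mathcal H).$$

Let $W$ be the Weyl group of a complex simple Lie algebra. Its Hecke algebra over $\mathcal A=\mathbb Z[q^{\pm1}]$ has generators $H_s$ satisfying the braid relations and $(H_s-q^{-1})(H_s+q)=0$. To a finite $W$-invariant set $X$ of integral weights, Luo and Wang attach the module
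$$T_X=\bigoplus_{\gamma\in X/W}x_{J_\gamma}\mathcal H,\qquad x_J=\sum_{w\in W_J}q^{\ell(w_J)-\ell(w)}H_w .$$
Here $W_{J_\gamma}$ is the stabilizer of the antidominant weight in $\gamma$, and $w_J$ is the longest element of $W_J$.

Their main theorem [LW, Theorem 3.8] says that duality holds, and $\Psi$ is injective, if $X$ contains a regular orbit. In Remark 3.10 they suspect that this hypothesis can be removed. Injectivity needs a regular orbit, since otherwise the sign representation is missing. So the question concerns duality.

### Previous work

* For tensor spaces of types $B,C,D$ that contain a regular orbit, see also [Gre, BKLW, FL]. In the notation below, this means $N\ge 2d$ in types $B,C$ and $N\ge 2d-1$ in type $D$.
* Duality is automatic when $\mathcal H$ is semisimple, as in the generic setting of [BW, BWW]. Over a field in which $\prod_{|i|<d}(Q^{-2}+q^{2i})\neq0$, the type $B$ Schur algebra reduces to type $A$ [LNX]. An analogous duality for degenerate cyclotomic Hecke algebras over $\mathbb C$ is proved in [BK].
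* In type $A$, duality for tensor space holds without restrictions [DPS]. Donkin [D1] extended this to many sums of Young permutation modules. For affine type $A$ see [FH]. At $q=1$, the image of the group algebra on type $A$ tensor space has a basis of permutations without long decreasing subsequences [RSS].
* Also in type $A$, annihilators of permutation modules need not commute with specialization [DN], and duality can fail [D1].

### Tensor spaces

Let $R$ be a commutative ring and let $q,Q\in R^\times$. Let $W_d$ be the group of permutations $w$ of $\{\pm1,\dots,\pm d\}$ with $w(-i)=-w(i)$. Its Coxeter generators are $s_0=(1,-1)$ and $s_i=(i,i+1)(-i,-i-1)$. Let $\mathcal H_d$ be its Hecke algebra over $R$, with parameter $Q$ for $H_0$ and $q$ for the other generators.

Let $\mathbb I=\{-\frac{N-1}2,-\frac{N-3}2,\dots,\frac{N-1}2\}$, and let $V=V_N$ be free with basis $(v_a)_{a\in\mathbb I}$. Regard $\lambda\in\mathbb I^d$ as an odd function on $\{\pm1,\dots,\pm d\}$, and write $\lambda w=\lambda\circ w$. The action on $T=V^{\otimes d}$ is
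$$v_\lambda H_i=\begin{cases}v_{\lambda s_i}&\lambda_i<\lambda_{i+1},\\ q^{-1}v_\lambda&\lambda_i=\lambda_{i+1},\\ v_{\lambda s_i}+(q^{-1}-q)v_\lambda&\lambda_i>\lambda_{i+1}.\end{cases}$$
For $i=0$, put $\lambda_0=0$ and replace $q$ by $Q$. For $R=\mathcal A$ and $Q=q$, these are the modules of [LW, §2.3] in types $B$ and $C$.

Let $\operatorname{lds}(w)$ be the length of a longest decreasing subsequence of $w(-d),\dots,w(-1),w(1),\dots,w(d)$. Put
$$P_N=\{w\in W_d:\operatorname{lds}(w)\le N\},\qquad r_N=\sum_{(\alpha,\beta)}\left(\binom d{|\alpha|}f^\alpha f^\beta\right)^2 .$$
The sum runs over bipartitions of $d$ in which $\alpha$ has at most $\lceil N/2\rceil$ rows and $\beta$ has at most $\lfloor N/2\rfloor$ rows. The number $f^\alpha$ counts standard tableaux of shape $\alpha$.

**Theorem A (types $B$ and $C$).** *Let $R,q,Q$ be arbitrary, and let $N,d\ge1$.*

1. *Duality holds for the $\mathcal H_d$-module $V_N^{\otimes d}$. The elements $\Psi(H_w)$, $w\in P_N$, form an $R$-basis of $\operatorname{End}_S(T)$, which has rank $r_N$.*
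2. *The ideal $\ker\Psi$ is generated by the elements $\rho_{m,c}\in\mathcal H_m$ defined in §4, one for each pair with $m+c=N+1$ and $0\le c\le m\le d$.*

When $Q=1$, the Hecke algebra of type $D_d$ is the subalgebra generated by $H_0H_1H_0,H_1,\dots,H_{d-1}$. Restricting $T$ to it gives the type $D$ tensor space of [LW].

**Theorem B (type $D$).** *For arbitrary $R,q$ and all $N\ge1$, $d\ge2$, duality holds for the Hecke algebra of type $D_d$ acting on $V_N^{\otimes d}$. Its image is free of rank $r_N-\frac12r_{2\lfloor N/2\rfloor}$.*

### Arbitrary weight sets

**Theorem C.** *Work over $\mathcal A$ in any finite type. Let $I$ be the two-sided ideal generated by the $x_{J_\gamma}$, $\gamma\in X/W$.*

1. *There is an isomorphism $\operatorname{End}_S(T_X)/\Psi(\mathcal H)\cong\operatorname{Ext}^1_{\mathcal A}(\mathcal H/I,\mathcal A)$.*
2. *Duality holds if some weight in $X$ has a stabilizer of order at most $2$. In types $B_d,C_d$ with $d\ge4$, this stabilizer must not be generated by a conjugate of $s_0$, and that exception is necessary.*
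3. *Duality holds for every $X$ if and only if the type is $A_1,A_2,B_2,G_2,B_3$ or $C_3$.*

Part (3) answers the question of Luo and Wang in every type. Our counterexample in type $A_3$ should be viewed as a version over $\mathcal A$ of the failures found in [DN, D1]. To my knowledge, the three theorems are new outside the cases listed above.

Sections 2–4 prove Theorem A, §5 proves Theorem B, and §6 proves Theorem C.

## 2. A lower bound from colourings

The type $A$, $q=1$ version of the following leading-term method appears in [Gri]; see also [D2].

Write $\le$ for the Bruhat order. For $i<j$, let $t_{ij}\in W_d$ be the reflection exchanging $i$ and $j$. Then $yt_{ij}<y$ if and only if $y(i)>y(j)$. Expanding along a reduced word gives
$$v_\lambda H_w\in R^\times v_{\lambda w}+\sum_{y<w}Rv_{\lambda y}.\tag{1}$$

Call $\mu\in\mathbb I^d$ a *colouring* of $w$ if $w$ is increasing on every fibre of the odd function $\mu$. Given a colouring, put $\lambda=\mu w^{-1}$, and let $f_w(h)$ be the coefficient of $v_\mu$ in $v_\lambda h$.

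**Lemma 2.1.** *The value $f_w(H_w)$ is a unit, and $f_w(H_y)=0$ unless $y\ge w$.*

*Proof.* Suppose $\lambda y=\mu$. Then $y$ maps each fibre of $\mu$ onto the corresponding fibre of $\lambda$. The only such permutation that is increasing on all fibres is $w$. If $y\ne w$, there are therefore $i<j$ in one fibre with $y(i)>y(j)$. Then $\lambda yt_{ij}=\mu$ and $yt_{ij}<y$. By induction, $y\ge w$. Now apply (1). ∎

**Lemma 2.2.** *Every $w\in P_N$ has a colouring.*

*Proof.* Let $a(i)$ be the length of a longest decreasing subsequence ending at position $i$. By symmetry, $a(-i)$ is the length of a longest one starting at $i$. The function $g(i)=\frac12(a(i)-a(-i))$ is odd, and $|g(i)|\le\frac{N-1}2$. If $i<j$ and $w(i)>w(j)$, then $g(j)\ge g(i)+1$.

Put $\mu(i)=g(i)$ if $g(i)\in\mathbb I$. Otherwise move $g(i)$ by $\frac12$ away from zero, using the sign of $i$ to choose the direction when $g(i)=0$. Then $\mu$ is odd and takes values in $\mathbb I$.

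For an inversion $i<j$, the equality $\mu(i)=\mu(j)$ would require that $g(i)$ was moved up and $g(j)$ was moved down. This gives $g(i)\ge0\ge g(j)$, a contradiction. ∎

Choose one colouring for each $w\in P_N$. The two lemmas give
$$\text{the matrix }\big(f_w(H_y)\big)_{w,y\in P_N}\text{ is invertible over }R.\tag{2}$$

**Lemma 2.3.** $|P_N|=r_N$.

*Proof.* We use standard facts on tableaux; see [vL]. The Robinson–Schensted correspondence sends $W_d\subset\mathfrak S_{2d}$ bijectively to pairs of evacuation-invariant standard tableaux of a common shape. That shape has $\operatorname{lds}(w)$ rows.

Evacuation-invariant tableaux of a given shape are equinumerous with standard domino tableaux of that shape. These exist only when the $2$-core is empty. Their number is then $\binom d{|\alpha|}f^\alpha f^\beta$, where $(\alpha,\beta)$ is the $2$-quotient.

A shape with at most $N$ rows and empty $2$-core has an $N$-bead abacus with $\lceil N/2\rceil$ beads on one runner and $\lfloor N/2\rfloor$ on the other. Hence the quotients that occur are exactly those in the definition of $r_N$. ∎

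## 3. The matching upper bound

In this section the ground ring is $A=\mathbb Z[q^{\pm1},Q^{\pm1}]$. Put $M=T\otimes T^*$, with evaluation map $\operatorname{ev}:M\to A$. Let $M_0\subset M$ be spanned by the elements
$$s(t)\otimes\xi-t\otimes(\xi\circ s),\qquad s\in S,\ t\in T,\ \xi\in T^*.$$

**Proposition 3.1.** *The $A$-module $M/M_0$ is generated by at most $r_N$ elements.*

*Proof of Theorem A(1), assuming the proposition.* The map
$$M/M_0\to A^{P_N},\qquad t\otimes\xi\mapsto\big(\xi(tH_y)\big)_{y\in P_N},$$
is surjective by (2). A surjective endomorphism of $A^{r_N}$ is bijective. So the proposition and Lemma 2.3 show that this map is an isomorphism.

For an $A$-algebra $R$, the module $\operatorname{Hom}_A(M/M_0,R)$ consists of the $R$-linear endomorphisms of $T_R$ that commute with $S$. It therefore has basis $\{\Psi(H_y):y\in P_N\}$. The Schur algebra over $R$ contains the image of $S$, so its commutant lies in this module. Its commutant also contains every $\Psi(h)$. This proves the claim. ∎

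We prove the proposition by an integral version of the usual argument that bounds the invariants of a symmetric subgroup by means of the Iwasawa decomposition.

**Lemma 3.2.** *If $\beta\in\operatorname{End}_A(M)$ commutes with $\mathcal H_d\otimes1$ and $\operatorname{ev}\circ\beta=0$, then $\beta(M)\subset M_0$.*

*Proof.* Fix $\xi\in T^*$ and a basis $(\xi_j)$ of $T^*$. Write $\beta(t\otimes\xi)=\sum_j \sigma_j(t)\otimes\xi_j$. The first hypothesis gives $\sigma_j\in S$, and the second gives $\sum_j\xi_j\circ \sigma_j=0$. Modulo $M_0$, we have $\beta(t\otimes\xi)\equiv t\otimes\sum_j\xi_j\circ \sigma_j=0$. ∎

### 3.1. Operators on $M$

Index the generators of $U_q(\mathfrak{sl}_N)$, over $\mathbb Q(q,Q)$, by those $i$ with $i\pm\frac12\in\mathbb I$. They act by
$$E_iv_{i+\frac12}=v_{i-\frac12},\qquad F_iv_{i-\frac12}=v_{i+\frac12},\qquad K_iv_{i\pm\frac12}=q^{\mp1}v_{i\pm\frac12},$$
$$E_iv^*_{i-\frac12}=-qv^*_{i+\frac12},\qquad F_iv^*_{i+\frac12}=-q^{-1}v^*_{i-\frac12},\qquad K_iv^*_{i\pm\frac12}=q^{\pm1}v^*_{i\pm\frac12}.$$
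The other basis vectors are killed by $E_i,F_i$ and fixed by $K_i$. We use the coproduct
$$\Delta E_i=1\otimes E_i+E_i\otimes K_i^{-1},\qquad \Delta F_i=F_i\otimes1+K_i\otimes F_i,\qquad\Delta K_i=K_i\otimes K_i.$$

Identify $M$ with $V^{\otimes d}\otimes(V^*)^{\otimes d}$, pairing factors from the middle outwards. Then $\operatorname{ev}$ is $U_q(\mathfrak{sl}_N)$-linear, and the action commutes with $H_1,\dots,H_{d-1}$ [J]. The divided powers $E_i^{(r)}$ and $F_i^{(r)}$ preserve all tensor products of the lattices $V$ and $V^*$.

Call the standard basis tensors *words*. Grade them by $\deg v_a=-a$ and $\deg v_a^*=a$. Then $E_i$ has degree $1$ and $F_i$ has degree $-1$.

Put
$$[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad\{k\}=\frac{Qq^k-Q^{-1}q^{-k}}{q-q^{-1}}.$$
We use the following coideal generators, as in [BW, BWW]:
$$B_i=E_i+c_iF_{-i}K_i^{-1}+\delta_{i,0}\{0\}K_i^{-1}.$$
Here $c_0=q$, $c_{1/2}=Q^{-1}$, $c_{-1/2}=Qq^{-1}$, and $c_i=1$ otherwise. On $V$ they act as follows.

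* For $|i|\ge1$, $B_i$ sends $v_{\pm(i+1/2)}$ to $v_{\pm(i-1/2)}$.
* $B_{1/2}$ sends $v_1$ to $v_0$ and $v_{-1}$ to $Q^{-1}v_0$.
* $B_{-1/2}$ sends $v_0$ to $v_{-1}+Qv_1$.
* $B_0$ equals $H_0+q\{0\}$ on the span of $v_{\pm1/2}$, and equals $\{0\}$ on the other basis vectors.

In the first three cases the remaining basis vectors are killed. In every case $B_i$ commutes with $H_0$ on $V$. So does $K_{-i}K_i^{-1}$, which has the same eigenvalue on $v_a$ and $v_{-a}$. Since
$$\Delta B_i=B_i\otimes K_i^{-1}+1\otimes E_i+c_iK_{-i}K_i^{-1}\otimes F_{-i}K_i^{-1},\tag{3}$$
the operator $B_i$ on $M\otimes\mathbb Q(q,Q)$ commutes with $\mathcal H_d\otimes1$. Moreover $\operatorname{ev}\circ B_i=\delta_{i,0}\{0\}\operatorname{ev}$.

For $B_0$ we need a two-parameter form of the $\imath$-divided powers of [BW, BeW]. For $r\ge0$ and $c\in\mathbb Z$, set
$$\pi_{r,c}(x)=\prod_{j=0}^{r-1}(x-\{c+2j\}),\qquad p_{r,c}=\pi_{r,c}/[r]!.$$
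The *parity* of a word is the parity of the number of its letters with index $\pm\frac12$.

**Lemma 3.3.** *In any tensor product of copies of $V$ and $V^*$, the operator $p_{r,c}(B_0)$ preserves the $A$-span of the words of parity $c$.*

*Proof.* Induct on the number of factors. On the empty product, $B_0=\{0\}$ and $c$ is even. We have
$$\{0\}-\{2k\}=-[k](Qq^k+Q^{-1}q^{-k}),$$
and $[r]!$ divides any product of $r$ consecutive quantum integers. This settles the base case.

Now add a factor on the right, and let $B$ denote the action of $B_0$ on the previous factors. If the new letter has index other than $\pm\frac12$, then $B_0$ acts as $B\otimes1$ by (3). On the remaining two letters, use the basis $(v_{-1/2},v_{1/2})$ or $(-qv^*_{1/2},v^*_{-1/2})$. Then $B_0$ acts as
$$\mathbf B=\begin{pmatrix}q^{-1}B&1\\1&qB\end{pmatrix}.$$
For $r\ge1$ and $e=c+r-1$, we claim that
$$\pi_{r,c}(\mathbf B)=\pi_{r-1,c+1}(B)\begin{pmatrix}q^{-r}B-\{e\}&[r]\\ [r]&q^rB-\{e\}\end{pmatrix}.\tag{4}$$
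This is clear for $r=1$. To pass to $r+1$, multiply by $\mathbf B-\{e+r+1\}$ and use $\pi_{r,c+1}(B)=\pi_{r-1,c+1}(B)(B-\{e+r\})$ together with the identities
$$\{e\}+[r]\{e+r+1\}=[r+1]\{e+r\},$$
$$q^{\pm r}\{e+r+1\}+q^{\pm1}\{e\}=\{e+1\}+q^{\pm(r+1)}\{e+r\},$$
$$\{e\}\{e+r+1\}+[r]=\{e+1\}\{e+r\}.$$

Next,
$$q^{\pm r}B-\{e\}=q^{\pm r}(B-\{e+r\})+(Qq^{e+r})^{\pm1}[r].$$
So by (4), the off-diagonal entries of $p_{r,c}(\mathbf B)$ equal $p_{r-1,c+1}(B)$, and the diagonal entries are
$$q^{\pm r}p_{r,c+1}(B)+(Qq^{e+r})^{\pm1}p_{r-1,c+1}(B).$$
The induction hypothesis applies to all of them. ∎

**Lemma 3.4.** *If $x\in M$ has degree $k$ and $r\ge1$, then $E_i^{(r)}x\in M_0+M_{<k+r}$, where $M_{<k+r}$ is spanned by the words of degree less than $k+r$.*

*Proof.* For $i\ne0$, let $\beta=B_i^r/[r]!$. The two summands of $B_i$ commute up to a factor $q^{2}$. By the quantum binomial formula, $\beta$ is an $A$-linear combination of the operators $E_i^{(a)}F_{-i}^{(b)}K_i^{-b}$ with $a+b=r$. Hence it preserves $M$. Also $\operatorname{ev}\circ\beta=0$.

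For $i=0$, let $\beta$ be $p_{r,0}(B_0)$ on even words and $p_{r,1}(B_0)$ on odd words. It preserves $M$ by Lemma 3.3. Evaluation kills odd words and $p_{r,0}(\{0\})=0$, so again $\operatorname{ev}\circ\beta=0$.

In both cases $\beta$ commutes with $\mathcal H_d\otimes1$, and $\beta$ is $E_i^{(r)}$ plus operators of degree less than $r$. Apply Lemma 3.2. ∎

### 3.2. Proof of Proposition 3.1

The *weight* $\nu\in\mathbb Z^{\mathbb I}$ of a word is given by $\nu_a=\#\{\text{letters }v_a\}-\#\{\text{letters }v_a^*\}$. Call a word *admissible* if the weight of each prefix is weakly increasing in $a$.

*Step 1: admissible words span $M/M_0$.* Write a non-admissible word as $u\otimes u'$, where $u$ is its shortest offending prefix. Then $K_iu=qu$ for some $i$. For large $r$, the commutation formula for divided powers [Lu, 23.1.3] gives
$$0=F_i^{(r)}E_i^{(r)}u=\sum_{t=0}^r(-1)^tE_i^{(r-t)}F_i^{(r-t)}u.$$
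Thus $u=\sum_{a\ge1}E_i^{(a)}x_a$, where $x_a=\pm F_i^{(a)}u$.

Up to a unit, $E_i^{(a)}(x_a\otimes u')$ equals $E_i^{(a)}x_a\otimes u'$ plus terms of the form $y\otimes E_i^{(b)}u'$ with $b\ge1$. By Lemma 3.4, $u\otimes u'$ is therefore congruent modulo $M_0$ to a combination of words of two kinds:

* words of smaller degree;
* words of the same degree in which the suffix $u'$ has been changed by raising the degrees of some of its letters.

Words of the second kind are strictly larger than $u\otimes u'$ when degrees of letters are compared lexicographically from the right. There are finitely many words, so the rewriting terminates.

*Step 2: only weights with $\nu_{-a}=-\nu_a$ are needed.* The projection of $T$ onto the span of a $W_d$-orbit belongs to $S$. Hence $v_\lambda\otimes v_\mu^*\in M_0$ unless $\mu\in\lambda W_d$. In that case the weight satisfies $\nu_{-a}=-\nu_a$.

*Step 3: counting.* By Pieri's rule, the number of admissible words of weight $\nu$ is the multiplicity in $\operatorname{End}((\mathbb C^N)^{\otimes d})$ of the irreducible $GL_N(\mathbb C)$-module $L_\nu$ with lowest weight $\nu$.

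Let $G_0\cong GL_{\lceil N/2\rceil}\times GL_{\lfloor N/2\rfloor}$ be the centralizer of the antidiagonal permutation matrix $J$. If $\nu_{-a}=-\nu_a$, then $L_\nu^{G_0}\ne0$. This is a case of the Cartan–Helgason theorem. To see it directly, take the lower left $k\times k$ minor of $gJg^{-1}$ for $k\le N/2$. It is a nonzero highest weight function on $GL_N/G_0$ of weight $(1^k,0,\dots,0,(-1)^k)$. Products of these minors give all the required self-dual modules.

The number of words remaining after Steps 1 and 2 is therefore at most
$$\dim\operatorname{End}_{G_0}\big((\mathbb C^N)^{\otimes d}\big).$$
By classical Schur–Weyl duality for the two factors of $G_0$, this dimension is $r_N$. ∎

## 4. The kernel

Return to an arbitrary ring $R$. By Theorem A(1), for each $w\notin P_N$ there is a unique element
$$\rho_w=H_w+\sum_{y\in P_N}a_yH_y\in\ker\Psi.$$
Only elements $y<w$ occur in the sum. Otherwise, choose $y$ maximal subject to $a_y\neq0$ and $y\not\le w$. Lemma 2.1 would then give $f_y(\rho_w)\ne0$.

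Let $\operatorname{neg}(y)=\#\{i>0:y(i)<0\}$. This is the number of occurrences of $s_0$ in any reduced word for $y$. So
$$Y_{m,c}=\{y\in W_m:\operatorname{neg}(y)\le c\}$$
is a lower set for the Bruhat order. For $0\le c\le m$, define $w_{m,c}\in W_m$ by
$$\big(w_{m,c}(1),\dots,w_{m,c}(m)\big)=\big(m-c,\dots,2,1,\,-(m-c+1),\dots,-m\big).$$
Computing $\operatorname{lds}$ in $W_m$, we have
$$\operatorname{lds}(y)\le m+\operatorname{neg}(y),\quad\text{with equality exactly when }y=w_{m,\operatorname{neg}(y)}.\tag{5}$$
Indeed, the graph of $y$ has $m-\operatorname{neg}(y)$ points in each of the first and third quadrants, and a decreasing sequence cannot meet both. By symmetry, equality means that all points outside the third quadrant form a decreasing sequence. This determines $y$.

For $m+c=N+1$, let $\rho_{m,c}\in\mathcal H_m$ be the element $\rho_{w_{m,c}}$ formed for $V_N^{\otimes m}$. It kills $V_N^{\otimes d}$ for every $d\ge m$.

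Say that an element of $\mathcal H_m$ has *type $(m,c)$* if it is supported on $Y_{m,c}$ and its coefficient at $w_{m,c}$ is a unit. Thus $\rho_{m,c}$ has type $(m,c)$.

**Lemma 4.1.** *Let $k\ge1$. Suppose that a two-sided ideal $\mathfrak a\subset\mathcal H_d$ contains an element of type $(m,c)$ whenever $m+c=k$ and $0\le c\le m\le d$. Then the $H_w$ with $w\in P_{k-1}$ span $\mathcal H_d/\mathfrak a$.*

*Proof.* Order $W_d$ lexicographically by $(w(-d),\dots,w(d))$. This refines the Bruhat order. Given $w$ with $\operatorname{lds}(w)\ge k$, it suffices to find an element of $\mathfrak a$ whose lexicographically leading term is a unit multiple of $H_w$.

First, $w$ is decreasing on a set of positions of the form
$$Z=\{-x_c<\dots<-x_1<z_1<\dots<z_r<x_1<\dots<x_c\},$$
where the $|z_j|$ are distinct and $2c+r=k$. To obtain it, start with any decreasing subsequence of length $k$. If it contains opposite positions, take the innermost such pair $\pm x$. Replace the shorter of its parts in $[-d,-x]$ and $[x,d]$ by the negative of the longer. Then reduce the length to $k$ one step at a time: delete some $z_j$ if $r>0$, and otherwise delete $-x_1$ and rename $x_1$ as $z_1$.

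Put $m=r+c$. Choose $v\in W_d$ sending $(1,\dots,m)$ to $(z_1,\dots,z_r,x_1,\dots,x_c)$, and define $u$ by $w=uw_{m,c}v^{-1}$. We claim that
$$uyv^{-1}\le_{\rm lex}w\qquad\text{for all }y\in Y_{m,c}.\tag{6}$$

The two permutations agree outside $Z\cup-Z$. The first $c$ positions of this set are $-x_c,\dots,-x_1$. There $w$ takes the $c$ largest values of $w(Z\cup-Z)$, in decreasing order. So (6) holds if the permutations differ at one of these positions.

Otherwise $y(i)=-i$ for $r<i\le m$. Since $\operatorname{neg}(y)\le c$, the element $y$ permutes $1,\dots,r$. Thus $uyv^{-1}$ is obtained from $w$ by permuting the values at $z_1,\dots,z_r$, and correspondingly at their negatives. Sorting these values into decreasing order by reflections $t_{z_iz_j}$ goes up in the Bruhat order and ends at $w$. This proves (6). The special case $u=v=1$ shows that $w_{m,c}$ is Bruhat-maximal in $Y_{m,c}$.

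We use two expansions:
$$H_yH_x\in H_{yx}+\sum_{y'<y}RH_{y'x},\qquad H_x^{-1}H_z\in H_{x^{-1}z}+\sum_{z'<x^{-1}z}RH_{z'}.$$
The first follows by expanding along a reduced word for $y$. The second is a familiar observation of Dyer and Lehrer. If $s_{i_1}\cdots s_{i_l}$ is a reduced word for $x^{-1}z$, then $H_z=H_xH_{i_1}^{\pm1}\cdots H_{i_l}^{\pm1}$ for suitable signs, and each $H_i^{-1}-H_i$ is a scalar.

Let $\rho\in\mathfrak a$ have type $(m,c)$. By the first expansion, $\rho H_{v^{-1}}$ is a combination of the $H_{yv^{-1}}$ with $y\in Y_{m,c}$, and the coefficient for $y=w_{m,c}$ is a unit. By the second expansion and (6), the element $H_{u^{-1}}^{-1}\rho H_{v^{-1}}$ has the required leading term. ∎

*Proof of Theorem A(2).* Let $\mathfrak a\subset\ker\Psi$ be generated by the $\rho_{m,c}$. By Lemma 4.1, the $H_w$ with $w\in P_N$ span $\mathcal H_d/\mathfrak a$. Their images under $\Psi$ are linearly independent. Hence $\mathfrak a=\ker\Psi$. ∎

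## 5. Type $D$

Now $Q=1$, so $v_\lambda H_0=v_{\lambda s_0}$. The parity of $\operatorname{neg}$ defines a grading $\mathcal H_d=\mathcal H^{\rm ev}\oplus\mathcal H^{\rm odd}$, and $\mathcal H^{\rm ev}$ is the Hecke algebra of type $D_d$. For odd $N$ we need the next coefficient of the relations constructed in §4.

**Lemma 5.1.** *Let $N=2n+1=m+c$ with $0\le c<m$. The coefficient of $\rho_{m,c+1}$ at $w_{m,c}$ is a unit.*

*Proof.* Write $\rho=\rho_{m,c+1}=\sum a_yH_y$. By (5) and Theorem A(1), the elements supported on $Y_{m,c+1}$ that kill $V_N^{\otimes m}$ form the module $R\rho$. This module is stable under left and right multiplication by $H_i^{\pm1}$ for $1\le i<m$.

Thus $\rho H_i=\theta\rho$ for a unit $\theta$. Comparing coefficients gives $a_{ys_i}=\theta a_y$ whenever $ys_i>y$. The same argument applies on the left. The $\mathfrak S_m$-double cosets in $W_m$ are the level sets of $\operatorname{neg}$, so coefficients on one level set differ by units. In particular, $a_y$ is a unit whenever $\operatorname{neg}(y)=c+1$.

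Put $k=n-c\ge0$, and consider the strictly increasing sequences of length $m$
$$\lambda=(-k,-k+1,\dots,n),\qquad\mu=(-n,-n+1,\dots,k).$$
Let $g(h)$ be the coefficient of $v_\mu$ in $v_\lambda h$. We compute $g(H_y)$ for $y\in Y_{m,c+1}$.

An element with $\operatorname{neg}(y)=j$ factors uniquely as $y=ud_jv$, with lengths adding. Here $u,v\in\mathfrak S_m$, the permutation $u$ is increasing on $[1,j]$ and on $[j+1,m]$, and
$$d_j=s_0(s_1s_0)\cdots(s_{j-1}\cdots s_0).$$
We have $v_\lambda H_u=v_{\lambda u}$ and $v_\mu H_{v^{-1}}=v_{\mu v^{-1}}$. The matrices of the generators $H_i$ are symmetric. Hence $g(H_y)$ is the coefficient of $v_{\mu v^{-1}}$ in $v_{\lambda u}H_{d_j}$.

The operator $H_{d_j}$ affects only the first $j$ letters. The $c$ letters $k+1,\dots,n$ do not occur in $\mu$. So if $g(H_y)\ne0$, the first $j$ letters of $\lambda u$ are
$$(k+1,\dots,n)\ \text{ with }j=c,\qquad\text{or}\qquad(z,k+1,\dots,n)\ \text{ with }j=c+1,\ |z|\le k.$$
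In the second case $z=0$. Otherwise each of the $c+1$ factors $H_0$ would change the parity of the number of negative letters, whereas $\mu$ has exactly $c$ more negative letters than $\lambda$.

In both remaining cases, the first $j$ letters are nonnegative and strictly increasing. The action formulas then give $v_{\lambda u}H_{d_j}=v_{\lambda ud_j}$. This sequence is a rearrangement of $\mu$, so exactly one $v$ contributes, with coefficient $1$.

Consequently $0=g(\rho)=a_y+a_{y'}$ for one $y$ with $\operatorname{neg}(y)=c$ and one $y'$ with $\operatorname{neg}(y')=c+1$. Hence $a_y$ is a unit, and so is $a_{w_{m,c}}$. ∎

*Proof of Theorem B.* The case $N=1$ is trivial, so let $n=\lfloor N/2\rfloor\ge1$. The words with no zero letter span an $\mathcal H_d$-direct summand $T'\cong V_{2n}^{\otimes d}$ of $T$. It is a graded module, graded by the parity of the number of negative letters. We first prove:
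$$\text{if }h\in\mathcal H^{\rm odd}\text{ kills }T',\text{ then }\Psi(h)\in\Psi(\mathcal H^{\rm ev}).\tag{7}$$

For even $N$ this is clear, since $T'=T$. For odd $N$, let $\mathfrak a$ be the span of the homogeneous components of elements of $\ker\Psi$. It is a two-sided ideal. It kills $T'$, because the annihilator of a graded module is graded.

Whenever $m+c=N$ and $0\le c\le m\le d$, we have $c<m$. By Lemma 5.1, the component of $\rho_{m,c+1}$ of parity $c$ has type $(m,c)$. Lemma 4.1 and (2), the latter applied to $T'$, now give $\mathfrak a=\operatorname{Ann}T'$. So $h$ is the odd component of an element of $\ker\Psi$. This proves (7).

Let $\psi$ commute with $\operatorname{End}_{\mathcal H^{\rm ev}}(T)$. By Theorem A, $\psi=\Psi(h^{\rm ev}+h^{\rm odd})$ for some $h^{\rm ev}\in\mathcal H^{\rm ev}$ and $h^{\rm odd}\in\mathcal H^{\rm odd}$. The projections of $T$ onto the two graded pieces of $T'$ are $\mathcal H^{\rm ev}$-linear, so $\psi$ preserves both pieces. Hence $h^{\rm odd}$ kills $T'$. By (7), $\psi\in\Psi(\mathcal H^{\rm ev})$, which proves duality.

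Let $\Psi'$ denote the action on $T'$. By (7), $\Psi(\mathcal H^{\rm ev})$ is the kernel of the map
$$\Psi(\mathcal H_d)\to\Psi'(\mathcal H^{\rm odd}),\qquad\Psi(h)\mapsto\Psi'(h^{\rm odd}).$$
The basis elements indexed by odd $w\in P_{2n}$ map to a basis of the target, so the kernel is free. The target has rank $r_{2n}/2$, since multiplication by $H_0$ exchanges $\Psi'(\mathcal H^{\rm ev})$ and $\Psi'(\mathcal H^{\rm odd})$. ∎

## 6. Arbitrary weight sets: proof of Theorem C

Put $K=\mathbb Q(q)$, $\delta=q+q^{-1}$ and $C_s=H_s+q$. The algebra $K\mathcal H$ is semisimple. The quadratic relation reads $C_s^2=\delta C_s$. For bonds of order $2,3,4$ respectively,
$$x_{st}=C_sC_t,\qquad x_{st}=C_sC_tC_s-C_s,\qquad x_{st}=(C_sC_t)^2-2C_sC_t.$$
In each case the braid relation says that the expression is symmetric in $s$ and $t$. Every family $\mathcal J$ of sets of simple reflections occurs as $\{J_\gamma\}$ for some $X$.

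### 6.1. The obstruction

Let $\mathcal E=\operatorname{End}_{\mathcal A}(T_X)$ and $D=\operatorname{End}_S(T_X)$. Semisimplicity over $K$ gives
$$D=\mathcal E\cap K\Psi(\mathcal H).\tag{8}$$

Identify $\mathcal H^*$ with $\mathcal H$ using the trace $\tau$ with $\tau(H_xH_y)=\delta_{xy,1}$. Let $a,b$ be minimal representatives of cosets in $W_J\backslash W$. The coefficient of $x_JH_b$ in $x_JH_ah$ is
$$q^{-\ell(w_J)}\tau(H_{b^{-1}}x_JH_a\,h).$$
The elements $H_{b^{-1}}x_JH_a$ span $\mathcal Hx_J\mathcal H$. So the transpose $\Psi^*:\mathcal E^*\to\mathcal H$ has image $I$.

It follows that $I^*$ is the submodule of $\mathcal E$ on which $\ker\Psi^*$ vanishes. By (8), this submodule is $D$. Under these identifications, restriction $\mathcal H^*\to I^*$ is $\Psi$. The exact sequence
$$\mathcal H^*\to I^*\to\operatorname{Ext}^1_{\mathcal A}(\mathcal H/I,\mathcal A)\to0$$
proves part (1).

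In particular, duality depends only on $I$, and it holds if $\mathcal H/I$ is free. We also obtain a test for failure.

**Lemma 6.1.** *Let $z\in\mathcal H\cap KI$, and let $\mathfrak p$ be a height one prime of $\mathcal A$. Suppose some $\mathcal H$-module over the residue field of $\mathfrak p$ is killed by $I$ but not by $z$. Then duality fails.*

*Proof.* The class of $z$ is a nonzero torsion element of $(\mathcal H/I)_{\mathfrak p}$. Since $\mathcal A_{\mathfrak p}$ is a discrete valuation ring, the localized $\operatorname{Ext}^1$ is nonzero. ∎

### 6.2. Positive cases

If $\varnothing\in\mathcal J$, then $I=\mathcal H$. Suppose next that $\{s\}\in\mathcal J$, and let $\Sigma$ be the set of simple reflections not conjugate to $s$.

Killing $C_s$ kills $C_t$ for every $t$ conjugate to $s$. A braid relation of even order becomes trivial when one of its generators is a scalar. Hence $\mathcal H/(C_s)\cong\mathcal H_\Sigma$. Under this isomorphism, $x_J$ maps to $x_J$ if $J\subset\Sigma$, and to zero otherwise.

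It follows by induction that $\mathcal H/I$ is always free in rank at most two. Indeed, if $\mathcal J$ contains no set of size at most one, then $I$ is zero or is the direct summand spanned by the full symmetrizer.

For a stabilizer of order two allowed in part (2), the set $\Sigma$ is empty or has type $A_1$ or $A_2$. This proves the positive assertion of (2).

It remains to treat $B_3$ and $C_3$, with nodes $0,1,2$. By part (2), we may assume that all members of $\mathcal J$ have at least two elements. If $\{0,1,2\}$ is the only member, the quotient is free. Otherwise that member is redundant. Moreover,
$$x_{01}=C_1C_2x_{01}-x_{12}C_0(C_1C_0-2)\in(x_{02}),$$
because $x_{01}\in C_0\mathcal H$ and $x_{12}\in\mathcal HC_2$. This leaves five ideals.

* **$(x_{12})$ and $(x_{02},x_{12})$.** These are the ideals of $V_2^{\otimes3}$ and $V_3^{\otimes3}$, so Theorem A applies.
* **$(x_{01},x_{12})$.** The quotient is the generalized Temperley–Lieb algebra. It is free, with a basis indexed by the fully commutative elements [Gra].
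* **$(x_{02})$.** The module $(x_{02},x_{12})/(x_{02})$ is spanned by $x_{12}$. It is free of rank one, because the character $C_0\mapsto0$, $C_1,C_2\mapsto\delta$ kills $x_{02}$ but not $x_{12}$. So $\operatorname{Ext}^1$ vanishes by the case $(x_{02},x_{12})$.
* **$(x_{01})$.** The module is spanned by the orbit of $(0,0,1)$. Over $K$ it has three absolutely irreducible constituents, of dimensions $1,2,3$, so $D$ has rank $14$. An element $w\in W_3$ has a colouring in this orbit if $0<w(j)<w(k)$ for some $0<j<k$. There are five such elements with $\operatorname{neg}(w)=0$ and nine with $\operatorname{neg}(w)=1$. By Lemma 2.1, $\Psi(\mathcal H)$ contains a direct summand of $\mathcal E$ of rank $14$. By (8), this summand equals $D$.

### 6.3. Failure when the diagram contains $A_3$

This covers $A_d$ for $d\ge3$, the types $B_d,C_d,D_d$ for $d\ge4$, and $E_6,E_7,E_8$. Let $\Gamma$ be the Dynkin diagram, with node $0$ removed in types $B$ and $C$. Choose a path $a-b-c$ in $\Gamma$. Take $I=(C_aC_c)$ and $z=x_{ab}$.

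We have $C_cz\in I$. The two expressions for $x_{bc}$ give
$$(C_cC_b-1)C_cz=x_{bc}z=\delta C_bC_cz-\delta z.$$
Hence $\delta z\in I$.

Over the residue field of $\mathfrak p=(q^2+1)$ we have $\delta=0$. Define a left module with basis $t$, $o$ and $e_j$ for $j\in\Gamma$. For $i\in\Gamma$, put
$$C_it=e_i,\qquad C_io=0,\qquad C_ie_j=\begin{cases}e_i+o&\text{if }i,j\text{ are adjacent},\\0&\text{otherwise}.\end{cases}$$
In types $B$ and $C$, let $C_0$ act as zero.

If $i,j\in\Gamma$ are equal or non-adjacent, then $C_iC_j$ acts as zero. If they are adjacent, then $C_iC_jC_i-C_i$ sends $t$ to $o$ and kills the other basis vectors. So all the relations hold, $I$ acts as zero, and $zt=o\neq0$. Duality fails by Lemma 6.1.

The same argument applies to $I=(C_0,C_aC_c)$ in types $B$ and $C$. This shows that the exception in part (2) is necessary.

### 6.4. Failure in type $F_4$

Number the nodes $1,2,3,4$, with the double bond between $2$ and $3$. Take
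$$I=(x_{12},\,x_{134}),\qquad x_{134}=C_1x_{34},\qquad p=x_{23},\qquad z=p\,x_{34}.$$
The elements $C_2$ and $C_3$ multiply $p$ by $\delta$ on either side. Therefore
$$\begin{aligned}p\,x_{12}\,p&=\delta^2pC_1p-\delta p^2,& p\,x_{12}C_4\,p&=\delta^2pC_1C_4p-\delta pC_4p,\\ p\,x_{34}\,p&=\delta^2pC_4p-\delta p^2,& p\,x_{134}\,p&=\delta^2pC_1C_4p-\delta pC_1p.\end{aligned}$$
These identities give
$$p\,x_{34}\,p=p\,(x_{12}+\delta x_{134}-\delta x_{12}C_4)\,p\in I.$$

Let $\dagger$ be the anti-involution $H_w\mapsto H_{w^{-1}}$. Then $zz^\dagger=(\delta^3-\delta)\,p\,x_{34}\,p\in I$. Let $\varepsilon$ be the central idempotent with $KI=(1-\varepsilon)K\mathcal H$. It is fixed by $\dagger$, so $(\varepsilon z)(\varepsilon z)^\dagger=0$.

For $h=\sum h_wH_w$ we have $\tau(hh^\dagger)=\sum h_w^2$. In $\mathbb Q(q)$ this sum vanishes only if $h=0$. Hence $\varepsilon z=0$, that is, $z\in KI$.

Now work over $\mathbb F_2(q)$, the residue field of $\mathfrak p=(2)$. For $\{i,j\}=\{1,2\}$ or $\{3,4\}$, the rules $C_ie_i=\delta e_i$ and $C_ie_j=e_i$ define a two-dimensional left module of type $A_2$ on which $x_{ij}=0$. The tensor product of these two modules is an $\mathcal H$-module, because the commuting operators $C_2,C_3$ satisfy their braid relation. Write its basis as $e_{13},e_{14},e_{23},e_{24}$.

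Adjoin a vector $t$ with
$$C_1t=0,\qquad C_2t=e_{24},\qquad C_3t=C_4t=\delta t.$$
The quadratic and commutation relations hold on $t$. The other braid relations hold as well:

* both expressions for $x_{12}$ send $t$ to $0$;
* both expressions for $x_{34}$ send $t$ to $(\delta^3-\delta)t$;
* since $2=0$, both expressions for $x_{23}$ send $t$ to $\delta^2e_{23}$.

We obtain a five-dimensional module killed by $I$, and
$$zt=(\delta^3-\delta)\delta^2e_{23}\neq0.$$
Duality fails by Lemma 6.1. This completes the proof of Theorem C. ∎
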